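\documentclass[11pt,letterpaper]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=1.0in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\sX}{\mathcal{X}}
\newcommand{\bA}{\bm A}
\newcommand{\bI}{\bm I}
\newcommand{\bO}{\bm O}
\newcommand{\bP}{\bm P}
\newcommand{\bR}{\bm R}
\newcommand{\bT}{\bm T}
\newcommand{\bW}{\bm W}
\newcommand{\bY}{\bm Y}
\newcommand{\bg}{\bm g}
\newcommand{\bu}{\bm u}
\newcommand{\bw}{\bm w}
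\newcommand{\bx}{\bm x}
\newcommand{\by}{\bm y}
\newcommand{\bz}{\bm z}
\newcommand{\balpha}{{\bm\alpha}}
\newcommand{\bLambda}{\bm\Lambda}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\iid}{\mathsf{iid}}
\newcommand{\trunc}{\mathrm{trunc}}
\newcommand{\PCA}{\mathsf{PCA}}
\newcommand{\GOE}{\mathsf{GOE}}
\newcommand{\Wishart}{\mathsf{Wishart}}

\title{A Short Proof of the Hardness of Certification for Constrained PCA}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $\bW$ be an $n \times n$ matrix from the Gaussian orthogonal ensemble. Bandeira, Kunisky, and Wein proved that, if the low-degree conjecture holds for the spiked Wishart model, then polynomial-time algorithms cannot improve on $\lambda_{\max}(\bW) \approx 2$ as a certified upper bound on $\max_{\bx \in \sS} \bx^\top \bW \bx$. Their theorem covers every constraint set $\sS$ that typically contains a normalized vector with i.i.d.\ centered subgaussian entries, and so includes the Sherrington-Kirkpatrick model.

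We give a short, self-contained proof of this theorem in full generality. It keeps the two steps of the original, a reduction and a low-degree bound, and removes the technical machinery from each. The reduction is analyzed by tracking one angle under a linear map, with no appeal to the spectral theory of sample covariance matrices. The low-degree bound comes from one generating function and one moment inequality, with no division into small and large deviations. It holds up to degree $\Omega(n)$, where the original reaches $o(n/\log n)$.
\end{abstract}

\section{Introduction}

For many random optimization problems, the typical optimal value is known precisely, and yet no efficient algorithm is known that can prove a matching bound for a given instance. A basic example of such a statistical-to-computational gap is the \emph{Sherrington-Kirkpatrick (SK) problem},
\begin{equation}\label{eq:sk}
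\begin{array}{ll}
\text{maximize} & \bx^\top \bW \bx \\
\text{subject to} & \bx \in \{\pm 1/\sqrt n\}^n \\
\text{where} & \bW \sim \GOE(n).
\end{array}
\end{equation}

\paragraph{Optimization and certification.}
The value of~\eqref{eq:sk} converges to a constant close to $1.526$ \cite{Tal06}. Under a standard conjecture on spin glasses, a nearly optimal $\bx$ can be found in polynomial time \cite{Mon18}. A \emph{certification} algorithm has a different job: its output must be an upper bound on the maximum for every matrix, and should be small for most. The largest eigenvalue is such a bound, and is close to $2$. Bandeira, Kunisky, and Wein gave the following evidence that nothing better is efficiently computable.

\begin{theorem}[Informal; \cite{BKW20a}]\label{thm:informal}
Assume the low-degree conjecture for the spiked Wishart model. Then no constant smaller than $2$ can be certified in polynomial time as an upper bound on~\eqref{eq:sk}. The same is true with the hypercube replaced by any set that typically contains a normalized vector of i.i.d.\ centered subgaussian entries.
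\end{theorem}

\paragraph{Our contributions.}
We give a simpler proof of Theorem~\ref{thm:informal}, whose formal version is Corollary~\ref{cor:main}. The conjecture is part of the statement, here as in \cite{BKW20a}. What must be proved are two unconditional results: a reduction from detecting a negative spike in the Wishart model to certification (Theorem~\ref{thm:reduction}), and a bound on the low-degree likelihood ratio of that model (Theorem~\ref{thm:lowdeg}). We prove both from scratch, and the second in a slightly stronger form. Apart from elementary probability, we use only textbook facts about the GOE (Proposition~\ref{prop:goe}) and the orthogonality of the Hermite polynomials.

\paragraph{Related work.}
The proof in \cite{BKW20a} has three technical components.
\begin{enumerate}
\item The analysis of the reduction uses the theorem of Baik and Silverstein \cite{BS06} to locate the smallest nonzero eigenvalue of a spiked sample covariance matrix.
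\item The Hermite coefficients of the likelihood ratio are found by differentiating its explicit formula, using umbral Hermite polynomials of negative variance. They are then summed using identities for central binomial coefficients.
\item The sum is bounded by proving a local Chernoff bound for the overlap of two spikes and splitting on the size of that overlap. Large overlaps need a counting estimate, and small ones need a tail integration from \cite{PWBM18}.
\end{enumerate}
The closest later treatments are the extension to several spikes in \cite{BBKMW21}, the thesis \cite{Kun21}, and the application to non-negative PCA in \cite{BKW20b}. The reductions in \cite{BBKMW21,BKW20b} still invoke \cite{BS06}. Likewise, the sharp low-degree bounds for general priors in \cite{KWB19,BBKMW21} still split on the overlap. Our main simplifications are the removal of these first and third components.

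The second component has been streamlined before, and we claim for Lemma~\ref{lem:norm} only a compact derivation. Its formula is equivalent to \cite[Lemma~5.9]{BKW20a}. Its proof adapts the calculation for additive Gaussian models in \cite{KWB19}. The idea of treating a positive Wishart spike as an additive signal, and reaching negative spikes because Hermite coefficients are polynomial in the spike, is to our recollection present in \cite{BBKMW21,Kun21}. Estimating a low-degree norm one degree at a time is also familiar: it is done for Rademacher and sparse Rademacher priors in \cite{KWB19,DKWB19}, and for a product of two overlaps in \cite{LWB20}.

In a different direction, unconditional lower bounds for~\eqref{eq:sk} are known against the sum-of-squares hierarchy \cite{GJJPR20}. These concern one family of algorithms and do not imply Theorem~\ref{thm:informal}.

\paragraph{Overview of techniques.}
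We use the test of \cite{BKW20a}. Given $N < n$ samples in $\RR^n$, it builds a matrix with GOE eigenvalues whose lowest $N$ eigenvectors span the same space as the samples. One has to show that a strong negative spike is almost orthogonal to this span. We observe that the span is the image of a uniformly random subspace under the map that shrinks the direction of the spike. The angle between the spike and the random subspace is given by the law of large numbers, and the effect of shrinking on that angle takes one line to bound. The conditioning of the samples plays no role.

For the low-degree bound, the contribution of degree $k$ is a multiple of the product of the $k$th moments of two inner products, one between spikes and one between Gaussian vectors. We do not evaluate either moment. Both inner products are (up to truncation) sums of $\Theta(n)$ i.i.d.\ terms, and we bound both by the inequality $s^k/k! \le \cosh s$. This involves the moment generating function of a single term only at points of order $\sqrt{k/n}$. When $k \le cn$ with $c$ small, that function is nearly Gaussian at those points, whatever the subgaussian constant of the prior. A single estimate therefore handles all degrees and all priors, up to the sharp threshold.

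\section{Background}

The definitions in this section are those of \cite{BKW20a}.

\subsection{Probability Theory}

Limits are taken as $n \to \infty$ with the other parameters fixed, and \emph{with high probability} means with probability $1-o(1)$. We call a distribution $\pi$ on $\RR$ \emph{standardized} if it has mean $0$ and variance $1$. It is \emph{subgaussian} if, for some $\sigma > 0$, a sample $\xi \sim \pi$ satisfies $\EE\, e^{t\xi} \le e^{\sigma^2t^2/2}$ for all real $t$. We write $\bP_V$ for the orthogonal projection onto a subspace $V$.

A matrix $\bW \sim \GOE(n)$ is symmetric, with independent entries $W_{ii} \sim \sN(0,2/n)$ and $W_{ij} \sim \sN(0,1/n)$ for $i<j$.

\begin{proposition}[See \cite{AGZ10}]\label{prop:goe}
The law $\GOE(n)$ is invariant under conjugation by orthogonal matrices. In probability, the extreme eigenvalues of $\bW \sim \GOE(n)$ converge to $\pm 2$, and its empirical spectral distribution converges weakly to the semicircle law, which has positive density on $(-2,2)$.
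\end{proposition}

\subsection{Constrained PCA}

\begin{definition}
A \emph{constraint set} $\sS$ is a sequence of sets $\sS_n \subseteq \RR^n$. A randomized algorithm $f$ \emph{certifies the value $B$ on $\PCA(\sS)$} if
\begin{enumerate}
\item for each symmetric $\bW \in \RR^{n \times n}$, almost surely $f(\bW) \ge \sup_{\bx \in \sS_n} \bx^\top \bW \bx$; and
\item for $\bW \sim \GOE(n)$, with high probability $f(\bW) \le B + o(1)$.
\end{enumerate}
\end{definition}

\noindent As in \cite{BKW20a}, algorithms work with exact real numbers, and may sample Gaussians and compute eigenvalues in polynomial time.

\subsection{Spiked Wishart Models}

A \emph{normalized spike prior} $\sX$ is a sequence of distributions $\sX_n$ on $\RR^n$ under which $\|\bx\| \to 1$ in probability. It is \emph{$\beta$-good} if $1+\beta\|\bx\|^2 > 0$ almost surely.

\begin{definition}
Fix $\gamma>0$, $\beta>-1$, and a normalized spike prior $\sX$, and put $N = \lceil n/\gamma \rceil$. The model $\Wishart(\gamma,\beta,\sX)$ consists of two laws for a matrix $\bY \in \RR^{n \times N}$ with columns $\by_1,\dots,\by_N$.
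\begin{enumerate}
\item Under the \emph{null} law $\QQ_n$, the columns are i.i.d.\ $\sN(\bm 0,\bI_n)$.
\item Under the \emph{planted} law $\PP_n$, a spike $\bx \sim \sX_n$ is drawn, and given $\bx$ the columns are i.i.d.\ $\sN(\bm 0,\bI_n+\beta\bx\bx^\top)$. (If $1+\beta\|\bx\|^2<0$, the covariance $\bI_n$ is used instead.)
\end{enumerate}
A test achieves \emph{strong detection} if, under each of the two laws, it names that law with high probability.
\end{definition}

For a standardized $\pi$, the prior $\iid(\pi/\sqrt n)$ is the law of $\bz/\sqrt n$, where $\bz \in \RR^n$ has i.i.d.\ entries from $\pi$. The prior $\trunc_\beta(\sX)$ draws $\bx \sim \sX_n$ and replaces it by $\bm 0$ unless $1+\beta\|\bx\|^2>0$ and $\|\bx\|^2 \le 2$. It is bounded and $\beta$-good. Since $\beta>-1$, the replacement has probability $o(1)$.

\subsection{The Low-Degree Likelihood Ratio}

Suppose $\PP_n$ has finite moments. The \emph{low-degree likelihood ratio} $L_n^{\le D}$ is the unique polynomial in $\bY$ of degree at most $D$ such that
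\begin{equation}\label{eq:ldlr}
\EE_{\QQ_n}[L_n^{\le D}\, q] = \EE_{\PP_n}[q] \qquad \text{for all polynomials $q$ of degree at most $D$.}
\end{equation}
This is the orthogonal projection of $L_n = d\PP_n/d\QQ_n$ onto such polynomials, described in a way that does not require $L_n$ to be square-integrable. Its norm in $L^2(\QQ_n)$, written $\|L_n^{\le D}\|$, is the supremum of $\EE_{\PP_n}[q]$ over those $q$ with $\EE_{\QQ_n}[q^2]=1$. Accordingly, we take the norm to be $+\infty$ if $\EE_{\PP_n}[q]=+\infty$ for some such $q$. The low-degree method \cite{HS17,HKPRSS17,Hop18} regards boundedness of this norm at a superlogarithmic degree as evidence that strong detection is hard.

\section{Main Results}

\subsection{Spiked Wishart Models}

The hypothesis of the main theorem is the following.

\begin{conjecture}[{\cite[Conjecture~3.1]{BKW20a}}]\label{conj}
If $\Wishart(\gamma,\beta,\sX)$ satisfies $\|L_n^{\le D}\| = O(1)$ for some $D = \log^{1+\Omega(1)} n$, then no randomized polynomial-time test achieves strong detection in this model.
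\end{conjecture}

\begin{remark}
General forms of the low-degree conjecture have counterexamples, built from other distributions \cite{HW21,BHJK25,Mao26}. We apply Conjecture~\ref{conj} only to truncated i.i.d.\ subgaussian priors.
\end{remark}

\begin{theorem}\label{thm:lowdeg}
Fix $\gamma>0$, $\beta>-1$, and a standardized distribution $\pi$.
\begin{enumerate}
\item Let $\beta^2<\gamma$, let $\pi$ be subgaussian, and let $\sX = \trunc_\beta(\iid(\pi/\sqrt n))$. There is a constant $c>0$ such that $\|L_n^{\le D}\| = O(1)$ whenever $D \le cn$.
\item Let $\beta^2>\gamma$, and let $\sX = \iid(\pi/\sqrt n)$ be $\beta$-good. Then $\|L_n^{\le D}\| \to \infty$ whenever $D \to \infty$.
\end{enumerate}
\end{theorem}

\noindent The proof is in Section~\ref{sec:wishart}. This theorem contains \cite[Theorem~3.2]{BKW20a}, which requires $D=o(n/\log n)$ in Part~1 and a symmetric $\pi$ in Part~2. Part~2 shows that the threshold is sharp, and is not needed for any hardness result.

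\begin{corollary}\label{cor:wishart}
Assume Conjecture~\ref{conj}. Let $\beta>-1$ and $\beta^2<\gamma$, and let $\pi$ be standardized and subgaussian. If $\sX$ is $\iid(\pi/\sqrt n)$ or its truncation $\trunc_\beta(\iid(\pi/\sqrt n))$, then no randomized polynomial-time test achieves strong detection in $\Wishart(\gamma,\beta,\sX)$.
\end{corollary}
\begin{proof}
For the truncated prior, use Part~1 of Theorem~\ref{thm:lowdeg} with $D=\lceil \log^2 n\rceil$. Removing the truncation changes $\PP_n$ by $o(1)$ in total variation.
\end{proof}

\subsection{Constrained PCA}

The next statement is the reduction of \cite[Theorem~3.8]{BKW20a}. We prove it in Section~\ref{sec:reduction}.

\begin{theorem}\label{thm:reduction}
For each $\varepsilon>0$ there are $\gamma>1$ and $\beta \in (-1,0)$ with the following property. Let $\sS$ be a constraint set, and let $\sX$ be a normalized spike prior whose samples lie in $\sS_n$ with high probability. If the value $2-\varepsilon$ can be certified on $\PCA(\sS)$ in randomized polynomial time, then strong detection in $\Wishart(\gamma,\beta,\sX)$ can be achieved in randomized polynomial time.
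\end{theorem}

\noindent Together, these results give the main theorem, \cite[Corollary~3.9]{BKW20a}.

\begin{corollary}\label{cor:main}
Assume Conjecture~\ref{conj}. Let $\pi$ be standardized and subgaussian, and let $\sS$ be a constraint set containing a sample from $\iid(\pi/\sqrt n)$ with high probability. Then for every $\varepsilon>0$, no randomized polynomial-time algorithm certifies the value $2-\varepsilon$ on $\PCA(\sS)$. In particular, this holds for $\sS_n=\{\pm1/\sqrt n\}^n$.
\end{corollary}
\begin{proof}
The parameters of Theorem~\ref{thm:reduction} satisfy $\beta^2<1<\gamma$, so such an algorithm would contradict Corollary~\ref{cor:wishart}. For the hypercube, take $\pi$ uniform on $\{\pm1\}$.
\end{proof}

\section{Proof of the Reduction}\label{sec:reduction}

We first bound the angle between the spike and the span of the samples.

\begin{lemma}\label{lem:angle}
Let $\gamma>1$ and $\beta>-1$, and let $\sX$ be a normalized spike prior. Under $\PP_n$, put $\bu=\bx/\|\bx\|$ and $V=\mathrm{span}\{\by_1,\dots,\by_N\}$. Then, with high probability,
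\[ \|\bP_V\bu\|^2 \le \frac{1+\beta}{\gamma-1}+o(1). \]
\end{lemma}
\begin{proof}
Take $n$ large enough that $N<n$. With high probability $\bx \ne \bm 0$ and $1+\beta\|\bx\|^2>0$. Condition on such an $\bx$, and put $s=\sqrt{1+\beta\|\bx\|^2}$. Let $\bA$ be the linear map that multiplies $\bu$ by $s$ and fixes $\bu^\perp$. Since $\bA\bA^\top=\bI_n+\beta\bx\bx^\top$, the vectors $\bA^{-1}\by_i$ are independent standard Gaussians. Their span $U$ is thus a uniformly random $N$-dimensional subspace, and $V=\bA U$.

Put $p=\|\bP_U\bu\|^2$. By rotational invariance, $p$ is distributed as $\sum_{i\le N}h_i^2\big/\sum_{i\le n}h_i^2$ with $h_i$ i.i.d.\ $\sN(0,1)$. So $p<1$ almost surely, and $p\to1/\gamma$ in probability. Every unit vector $\bw\in U$ has $\la\bu,\bw\ra^2\le p$. Maximizing over these vectors gives
\[
\|\bP_V\bu\|^2
=\max_{\bw}\frac{\la\bu,\bA\bw\ra^2}{\|\bA\bw\|^2}
=\max_{\bw}\frac{s^2\la\bu,\bw\ra^2}{s^2\la\bu,\bw\ra^2+1-\la\bu,\bw\ra^2}
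\le\frac{s^2p}{1-p}.
\]
The claim follows because $s^2\to1+\beta$ in probability.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
Choose $\gamma>1$ so that $1-1/\gamma$ is smaller than the semicircle measure of $(2-\varepsilon/8,\infty)$. Then choose $\beta\in(-1,0)$ so that $5(1+\beta)/(\gamma-1)<\varepsilon/8$. Let $f$ be the certification algorithm, and take $n$ large enough that $N<n$.

The test appends $n-N$ fresh standard Gaussian columns to $\bY$, and applies Gram--Schmidt to get an orthogonal matrix $\bO$. The first $N$ columns of $\bO$ span $V$. Independently, it draws $\bW'\sim\GOE(n)$ and computes its eigenvalues $\lambda_1\le\dots\le\lambda_n$. It forms
\[ \bW=\bO\bLambda\bO^\top, \qquad \bLambda=\mathrm{diag}(\lambda_1,\dots,\lambda_n), \]
and answers ``planted'' exactly when $f(\bW)>2-\varepsilon/2$.

Under $\QQ_n$, the matrix $\bO$ is Haar distributed, since Gram--Schmidt commutes with left multiplication by orthogonal matrices. Write $\bW'=\bR\bLambda\bR^\top$ with $\bR$ orthogonal. Given $\bW'$, the matrix $\bO\bR$ is also Haar distributed. Hence $\bW$ has the same law as $(\bO\bR)\bLambda(\bO\bR)^\top=\bO\bW'\bO^\top$, which is $\GOE(n)$. So with high probability $f(\bW)\le2-\varepsilon+o(1)$, and the test answers ``null.''

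Under $\PP_n$, Proposition~\ref{prop:goe} and the choice of $\gamma$ give $\lambda_{N+1}\ge2-\varepsilon/8$ and $\lambda_n-\lambda_1\le5$ with high probability. By Lemma~\ref{lem:angle} and the choice of $\beta$, with high probability
\[
\bu^\top\bW\bu
\;\ge\;\lambda_1\|\bP_V\bu\|^2+\lambda_{N+1}\big(1-\|\bP_V\bu\|^2\big)
\;\ge\;\lambda_{N+1}-5\|\bP_V\bu\|^2
\;\ge\;2-\varepsilon/4.
\]
Also, $\bx\in\sS_n$ with high probability and $\|\bx\|\to1$ in probability. So with high probability $f(\bW)\ge\|\bx\|^2\,\bu^\top\bW\bu>2-\varepsilon/2$, and the test answers ``planted.''
\end{proof}

\section{Proofs for the Spiked Wishart Model}\label{sec:wishart}

\subsection{Preliminaries}

We give $\RR^{n\times N}$ the entrywise inner product and its norm. For an $n\times N$ array $\balpha$ of nonnegative integers, write $|\balpha|=\sum\alpha_{ij}$, $\balpha!=\prod\alpha_{ij}!$, and $\bT^\balpha=\prod T_{ij}^{\alpha_{ij}}$. The \emph{Hermite polynomials} are
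\begin{equation}\label{eq:hermite}
H_\balpha(\bY)=\partial_{\bT}^\balpha\exp\Big(\la\bT,\bY\ra-\tfrac12\|\bT\|^2\Big)\Big|_{\bT=\bm 0}.
\end{equation}
The $H_\balpha/\sqrt{\balpha!}$ with $|\balpha|\le D$ form an orthonormal basis for the polynomials of degree at most $D$ in $L^2(\QQ_n)$; see \cite[Section~11.2]{OD14}. Hence, by~\eqref{eq:ldlr},
\begin{equation}\label{eq:parseval}
\|L_n^{\le D}\|^2=\sum_{|\balpha|\le D}\frac{(\EE_{\PP_n}H_\balpha)^2}{\balpha!}.
\end{equation}

\subsection{A Formula for the Norm}

\begin{lemma}\label{lem:norm}
Let $\sX$ be $\beta$-good with finite moments. Let $\bx,\bx'\sim\sX_n$ and $\bg,\bg'\sim\sN(\bm 0,\bI_N)$ be independent. Then
\begin{equation}\label{eq:norm}
\|L_n^{\le D}\|^2=\sum_{\substack{0\le k\le D\\ k\text{ even}}}\frac{\beta^k}{k!}\;\EE\big[\la\bx,\bx'\ra^k\big]\;\EE\big[\la\bg,\bg'\ra^k\big],
\end{equation}
where the term $k=0$ equals $1$.
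\end{lemma}
\begin{proof}
Under $\PP_n$ and given $\bx$, the variable $\la\bT,\bY\ra$ is a centered Gaussian of variance $\|\bT\|^2+\beta\|\bT^\top\bx\|^2$. Therefore
\begin{equation}\label{eq:gf}
\EE\Big[\exp\Big(\la\bT,\bY\ra-\tfrac12\|\bT\|^2\Big)\,\Big|\,\bx\Big]=\exp\Big(\tfrac\beta2\|\bT^\top\bx\|^2\Big).
\end{equation}
Expand the right side in $\bT$. It has no terms of odd degree. Its terms of even degree $k$ are $\beta^{k/2}$ times those of
\[ \exp\Big(\tfrac12\|\bT^\top\bx\|^2\Big)=\EE_{\bg}\exp\la\bT,\bx\bg^\top\ra. \]
Apply $\partial_{\bT}^\balpha$ to~\eqref{eq:gf} at $\bT=\bm 0$. For fixed $\bx$, the expectations involved are Gaussian moment generating functions, so derivatives pass inside them. Using~\eqref{eq:hermite} and then averaging over $\bx$, we get $\EE_{\PP_n}H_\balpha=0$ for odd $|\balpha|$, and
\[ \EE_{\PP_n}H_\balpha=\beta^{k/2}\;\EE\big[(\bx\bg^\top)^\balpha\big] \qquad\text{for even } |\balpha|=k. \]
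By the multinomial theorem, the terms of~\eqref{eq:parseval} with $|\balpha|=k$ even add up to
\[
\beta^k\;\EE\sum_{|\balpha|=k}\frac{(\bx\bg^\top)^\balpha\,(\bx'\bg'^\top)^\balpha}{\balpha!}
=\frac{\beta^k}{k!}\;\EE\big[\la\bx\bg^\top,\bx'\bg'^\top\ra^k\big].
\]
Finally, $\la\bx\bg^\top,\bx'\bg'^\top\ra=\la\bx,\bx'\ra\la\bg,\bg'\ra$, and the two factors are independent.
\end{proof}

\subsection{Asymptotics of the Norm}

One inequality controls both moments in~\eqref{eq:norm}. It starts from the same Taylor expansion as the local Chernoff bound of \cite[Appendix~B.1]{BKW20a}, but does not pass through tail probabilities.

\begin{lemma}\label{lem:moment}
Let $\pi$ be standardized and subgaussian, and let $a>1$. There is $\delta>0$ such that, for every $m$, independent vectors $\bz,\bz'\in\RR^m$ with i.i.d.\ entries from $\pi$ satisfy
\[ \EE\big[\la\bz,\bz'\ra^k\big]\le k!\,\Big(\frac{eam}{k}\Big)^{k/2} \qquad\text{for all even $k$ with } 2\le k\le\delta m. \]
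\end{lemma}
\begin{proof}
Let $\xi,\xi'\sim\pi$ and $h\sim\sN(0,1)$ be independent, and put $M(t)=\EE\,e^{t\xi\xi'}$. Two uses of the subgaussian bound give
\[ M(t)\le\EE\,e^{\sigma^2t^2\xi^2/2}=\EE\,e^{\sigma t\xi h}\le\EE\,e^{\sigma^4t^2h^2/2}, \]
which is finite for $|t|<\sigma^{-2}$. So $M$ is smooth near $0$. As $\xi\xi'$ has mean $0$ and variance $1$, we have $M(t)=1+t^2/2+O(|t|^3)$ as $t \to 0$. Hence there is $\delta>0$ such that $M(t)\le e^{at^2/2}$ whenever $t^2\le\delta$. For such $t$ and even $k$,
\[
\frac{t^k}{k!}\,\EE\big[\la\bz,\bz'\ra^k\big]\le\EE\cosh\big(t\la\bz,\bz'\ra\big)=\frac{M(t)^m+M(-t)^m}{2}\le e^{amt^2/2}.
\]
Take $t^2=k/(am)$, which is at most $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lowdeg} (Part 1)]
Since $\beta^2<\gamma$, we can fix $a>1$ and $\rho\in(0,1)$ with $a|\beta|\sqrt{N/n}\le\rho$ for all large $n$. Let $\delta$ be valid in Lemma~\ref{lem:moment} for both $\pi$ and $\sN(0,1)$. Put $c=\delta\min(1,1/\gamma)$, so that $cn\le\delta\min(n,N)$.

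Each truncated spike is either $\bz/\sqrt n$ or $\bm 0$, so $\EE[\la\bx,\bx'\ra^k]\le n^{-k}\,\EE[\la\bz,\bz'\ra^k]$ for even $k$. Apply Lemma~\ref{lem:moment} with $m=n$ and with $m=N$. For even $k$ with $2\le k\le cn$, the $k$th term of~\eqref{eq:norm} is at most
\[
\frac{\beta^k}{k!}\cdot\frac{k!}{n^k}\Big(\frac{ean}{k}\Big)^{k/2}\cdot k!\,\Big(\frac{eaN}{k}\Big)^{k/2}
=k!\,\Big(\frac ek\Big)^k\Big(a|\beta|\sqrt{N/n}\Big)^k
\le ek\rho^k,
\]
where the last step uses the elementary bound $k!\le ek\,(k/e)^k$. Thus, for all large $n$ and all $D\le cn$,
\[ \|L_n^{\le D}\|^2\le1+\sum_{k\ge1}ek\rho^k=1+\frac{e\rho}{(1-\rho)^2}. \qedhere \]
\end{proof}

This completes the proof of Corollary~\ref{cor:main}. It remains to check that the threshold is sharp.

\begin{proof}[Proof of Theorem~\ref{thm:lowdeg} (Part 2)]
Suppose first that $\pi$ has an infinite moment of some even order $k$. Then $\pi$ is unbounded, so $\beta$-goodness forces $\beta>0$. Hence $\EE_{\PP_n}[Y_{11}^k]=\infty$, and the norm is infinite once $D\ge k$.

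Otherwise Lemma~\ref{lem:norm} applies, and all terms of~\eqref{eq:norm} are nonnegative. Fix an even $k\ge2$. By the central limit theorem, $\sqrt n\,\la\bx,\bx'\ra$ and $\la\bg,\bg'\ra/\sqrt N$ converge in law to $\sN(0,1)$. By Fatou's lemma, the $k$th moment of each has limit inferior at least $(k-1)!!$. Keeping only the $k$th term,
\[
\liminf_{n\to\infty}\|L_n^{\le D}\|^2\ge\frac{((k-1)!!)^2}{k!}\Big(\frac{\beta^2}{\gamma}\Big)^{k/2}\ge\frac1k\Big(\frac{\beta^2}{\gamma}\Big)^{k/2}.
\]
Since $\beta^2>\gamma$, the right side is unbounded in $k$.
\end{proof}

\end{document}
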